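\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}[1]{\item[{\rm (#1)}]}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{A Short Proof of the Classification of Finite Metahamiltonian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-abelian group is metahamiltonian if its non-abelian subgroups are all normal. Fang and An listed the finite metahamiltonian $p$-groups, with the help of several earlier classifications. We derive their list directly. Besides elementary facts, the proof uses only Dedekind's theorem and Blackburn's criterion for a $p$-group to be metacyclic. Most of the list comes from the normal forms of one $2\times2$ matrix over $\F_p$.
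\end{abstract}

\section{Introduction}

It is a classical problem to describe the groups in which most subgroups are normal. Dedekind \cite{Ded} found the finite groups in which all of them are. If normality is required only of the non-abelian subgroups, and the group itself is non-abelian, one obtains the {\it metahamiltonian} groups of Romalis and Sesekin \cite{RS}.

Fang and An \cite{FA} classified the finite metahamiltonian $p$-groups. Their proof starts from structure theorems of An and Zhang \cite{AZ}. The basic groups are then read off from four other classifications: that of $\mathcal A_2$-groups \cite{ZSAX}, two parts \cite{ALQZ,QXA} of that of groups with a minimal non-abelian maximal subgroup, and that of An and Peng \cite{AP}. Further generators are added by a case analysis. Metahamiltonian groups which need not be finite are described by Kuzennyi and Semko \cite{KS} and in the long self-contained account of Brescia, Ferrara and Trombetti \cite{BFT}. We have not compared our arguments in detail with these last two works.

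The present paper proves the Main Theorem of \cite{FA} without any of these results. Three observations make this possible.

First, two-generator groups can be treated before anything else, and the exceptional ones cannot be enlarged (Lemmas \ref{two} and \ref{rigid}). This gives a short proof of the theorem of \cite{AZ} that $G'$ lies in each non-abelian subgroup.

Second, let $G'$ be central and elementary abelian, and let $\pi x$ be the first power of $x$ which lies in $G'$. For a non-commuting pair taken from a basis of $G/G'$, the hypothesis says that $\pi x$, $\pi y$ and $[x,y]$ span $G'$. We sort the basis according to whether $\pi$ vanishes, and not by order. This reduces the problem to three generators before any group has to be identified, and what remains is a $2\times2$ matrix.

Third, the same spanning condition, read in $G/\Phi(G')$, gives both the relations and the numerical restrictions when $\exp(G')>p$.

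Some steps come from the earlier proofs. The use of normal closures and of Blackburn's criterion in Lemma \ref{two}, and the idea behind (\ref{centre}), are from \cite{AZ}. The presentation (\ref{NX}) is due to Newman and Xu \cite{NX}. Working with a basis of $G/G'$, the outline of Section 4 and most of the test subgroups used there are from \cite{FA}. We keep the labels of the arXiv version of \cite{FA}. We also show that the listed groups are pairwise non-isomorphic, a check which is omitted there. The converse assertion, that each listed group is metahamiltonian, is not part of the Main Theorem and is not treated here.

Section 2 contains the preliminaries. Sections 3 and 4 deal with $\exp(G')=p$ and $\exp(G')>p$. For $|G'|>p$ the plan is the following.

\begin{center}
\begin{tabular}{llll}
\hline
$\exp(G')=p$ & class 3 & Lemma \ref{B} & (B1)--(B8)\\
 & class 2, $G'\cong C_p^2$ & Lemmas \ref{four}, \ref{C} & (C1)--(C10)\\
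 & class 2, $G'\cong C_p^3$ & Lemma \ref{D} & (D1)--(D7)\\
\hline
$\exp(G')>p$ & $d(G)=2$ & Lemma \ref{two} & (E1)--(E4)\\
 & $d(G)>2$, $G'$ cyclic & Lemma \ref{F} & (F1)--(F5)\\
 & $d(G)>2$, $G'$ not cyclic & Lemma \ref{G} & (G1), (G2)\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

Groups are finite $p$-groups, and the notation is that of \cite{Hup}, except that $G_i$ denotes the $i$th term of the lower central series. Thus $x^y=x[x,y]$, and $d(G)$ is the minimal number of generators. Put $\pp=p$ for odd $p$ and $\pp=4$ for $p=2$.

We write $\|x\|$ for the order of $xG'$ in $G/G'$. Elements $x_1,\dots,x_n$ are {\it independent} if the product of the groups $\gen{x_iG'}$ is direct. A {\it basis} of $G$ is an independent generating set with no member in $G'$. A member $x$ of a basis may be replaced by $x^iy$, where $p\nmid i$ and $y$ is a word in the other members with $\|y\|\le\|x\|$.

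We recall two elementary facts. A group $H$ is minimal non-abelian if and only if $d(H)=2$ and $|H'|=p$, or equivalently $d(H)=2$ and $Z(H)=\Phi(H)$. For $\pp\le p^r<p^n$, the residues modulo $p^n$ which are $\equiv1\pmod{p^r}$ form a cyclic group, generated by any member $\not\equiv1\pmod{p^{r+1}}$.

\begin{thm}[\cite{Ded}]\label{ded}
If all subgroups of a non-abelian $p$-group are normal, then the group is $Q_8\times C_2^n$ for some $n\ge0$.
\end{thm}

\begin{thm}[\cite{Bla}]\label{bla}
If $G/\Phi(G')G_3$ is metacyclic, then so is $G$.
\end{thm}

\begin{lem}\label{power}
Let $a^x=a^\rho$ with $\rho\equiv1\pmod{\pp}$, and let $q$ be a power of $p$. Then there is $\kappa$ prime to $p$ such that $(xa^j)^q=x^qa^{jq\kappa}$ for all $j$. So $(xa^j)^q$ runs through $x^q\gen{a^q}$.
\end{lem}
\begin{proof}
We have $(xa^j)^q=x^qa^{j(1+\rho+\dots+\rho^{q-1})}$, and the $p$-part of the sum is $q$.
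\end{proof}

For odd $p$ fix a quadratic non-residue $\nu$. Call $k\in\F_p$ {\it admissible} if $X^2+X-k$ is irreducible. This means that $1+4k$ is a non-square if $p$ is odd, and that $k=1$ if $p=2$.

\begin{lem}\label{matrix}
Let $M$ be a $2\times2$ matrix over $\F_p$ with no eigenvalue in $\F_p$. Exactly one of the polynomials $X^2-\nu$ and $X^2+X-k$, with $k$ admissible, is the characteristic polynomial of a multiple of $M$. Moreover, $M$ can be conjugated to any matrix with the same characteristic polynomial by a matrix of any prescribed non-zero determinant.
\end{lem}
\begin{proof}
If the trace is not zero, scale it to $-1$. Otherwise $p$ is odd and $-\det M$ is a non-square, which we scale to $\nu$. Matrices with the same irreducible characteristic polynomial are conjugate. The centralizer $\F_p[M]$ is a field of order $p^2$, on which the determinant is the norm and so takes every value.
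\end{proof}

\begin{lem}\label{two}
Let $K$ be metahamiltonian with $d(K)=2$ and $|K'|>p$. Then $K_3\le\Omega_1(Z(K))$, and one of the following holds.
\begin{enumerate}
\rr{i} For non-negative integers with $p^r\ge\pp$, $u\le r$ and $2\le s+u\le r+1$,
\begin{equation}\label{NX}
K=\gen{a,b\mid a^{p^{r+s+u}}=1,\ b^{p^{r+s+t}}=a^{p^{r+s}},\ a^b=a^{1+p^r}}.
\end{equation}
In particular, $K'$ consists of $\pp$th powers.
\rr{ii} $p=2$ and $K=\gen{a,b}$, where $o(a)=8$ and $a^b=a^{-1}$ or $a^3$. Here $K/Z(K)\cong D_8$.
\rr{iii} $p$ is odd, $K'$ is elementary abelian, and $K/Z(K)$ is non-abelian of order $p^3$ and exponent $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K=\gen{a,b}$, and let $N=\gen aK'$ be the normal closure of $a$. Suppose that $N$ is non-abelian, so that $a\notin Z(N)$. If $y\in N$ does not commute with $a$, then $\gen{a,y}$ is normal and equals $N$, so $y\notin\Phi(N)$. Hence $\Phi(N)$ centralizes $a$ and its conjugates, and $|N'|=p$. Thus $[K',a]\le\Omega_1(Z(K))$ in any case, and likewise for $b$. This proves the first assertion, and gives
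\begin{equation}\label{comm}
[x^p,y]=[x,y]^p[x,y,x]^{\binom p2}\qquad(x,y\in K).
\end{equation}

\step{Case 1: $K$ is not metacyclic.} By Theorem \ref{bla}, neither is $\bar K=K/\Phi(K')K_3$. Let $a,b$ be any basis of $K$. Neither $\gen{\bar a}$ nor $\gen{\bar b}$ contains $\bar K'\cong C_p$, so the abelian group $\gen{\bar a^p,\bar b}$ meets $\bar K'$ trivially. Hence $\gen{a^p,b}$ does not contain $[a,b]$. It is therefore not normal, and so it is abelian. Thus each member of each basis has central $p$th power. This applies to $a$, $b$ and $ab$. For $p=2$ it makes $K/Z(K)$ elementary abelian, contrary to $|K'|>2$. So $p$ is odd, $[a,b]^p=1$ by (\ref{comm}), and (iii) follows.

\step{Case 2: $K$ is metacyclic.} Choose generators with $a^b=a^\rho$ and $o(a)$ minimal. Then $K'=\gen{a^{\rho-1}}$, and $K_3=\gen{a^{(\rho-1)^2}}$ has order at most $p$. If $p=2$ and $\rho\equiv3\pmod4$, this gives (ii). Otherwise, passing to powers of $a$ and $b$, we may take $\rho=1+p^r$ with $p^r\ge\pp$, and $b^{p^m}=a^{p^e}$ with $p^m=|K:\gen a|$ and $p^e\le o(a)$. By Lemma \ref{power} we can change $b$ so that $e\le m$.

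If $e<r$, then $K'\le\gen{b^{p^{m+1}}}$. Lemma \ref{power}, with the generators interchanged, gives an element $ab^j$ whose $p^e$th power generates $K'$. This contradicts the minimality of $o(a)$. So $r\le e\le m$, and we have (\ref{NX}). Finally, $u\le r$ because $b$ centralizes $a^{p^{r+s}}$, and $s+u\le r+1$ because $|K_3|\le p$.
\end{proof}

\begin{lem}\label{rigid}
Let $G$ be metahamiltonian and $K\le G$. Suppose that $K$ is as in Lemma {\rm\ref{two}(ii)}, or that $K$ is as in Lemma {\rm\ref{two}(iii)} and $\exp(G')=p$. Then $G=K$.
\end{lem}
\begin{proof}
Write $K=\gen{a,b}$, $c=[a,b]$ and $Z=Z(K)$, with $[c,b]\ne1$. At least two maximal subgroups of $K$ do not centralize $c$, and these are normal in $G$. Hence $G$ acts trivially on $K/\Phi(K)$. The group $K/Z$ has only $p^2$ automorphisms which are trivial on its Frattini quotient, namely the inner ones. So $C=C_G(K/Z)$ satisfies $G=KC$ and $\Phi(G)\le C$. Also $b\notin C$, $c\in C$ and $[c,C]=1$.

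Suppose that $G\ne K$, and take $g\in C\setminus K\Phi(G)$. Replacing $g$ by $gc$ if necessary, we may assume that $L=\gen{g,b}$ is non-abelian. Then $L$ is normal and contains $c$. As $g$ and $b$ are linearly independent modulo $\Phi(G)$,
\[
c\in L\cap\Phi(G)=\Phi(L)=\gen{g^p,b^p}L'.
\]
Since $L'\le Z$, we reach the contradiction $[c,b]=1$ once we know that $[g^p,b]=1$. For odd $p$ this follows from (\ref{comm}) in $L$.

Let $p=2$, $h\in\gen g$ and $y=[h,b]\in Z$. By Lemma \ref{two} the derived group of $\gen{ah,b}$ is cyclic, so it is generated by $[ah,b]=cy$. Therefore $c^2=[cy,b]\in\gen{c^2y^2}$, and $o(y)\ne4$. But $[h^2,b]^2=[h,b]^4$ by (\ref{comm}). As $h$ is arbitrary, $[g,b]^2=1$. Thus $|L'|=2$ and $[g^2,b]=1$.
\end{proof}

The first assertion of the next theorem is due to An and Zhang \cite{AZ}.

\begin{thm}\label{contain}
If $G$ is metahamiltonian, then each non-abelian subgroup contains $G'$, and $\Phi(G')\le Z(G)$.
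\end{thm}
\begin{proof}
Let $G$ be a minimal counterexample to the first assertion, and let $H\not\ge G'$ be minimal non-abelian. By Theorem \ref{ded} and minimality, $G/H\cong Q_8$, and $H'$ is the only minimal normal subgroup of $G$ inside $H$.

Let $K=\gen{a,b}$ map onto $G/H$. Then $K$ is not as in Lemma \ref{two}(i). If it were as in (ii), then $G=K$, and $H$ would lie in the abelian group $\Phi(G)$. So $|K'|=2$ and $[a,b]\in\Omega_1(Z(G))$. The same holds for every pair in $aH\times bH$, whence $G'\le\Omega_1(Z(G))$.

It follows that $[H,G]=H'$, so $|G:C_G(H)|\le4$ and $G=HC_G(H)$. It also follows that $Z(H)=\Phi(H)$ is central in $G$ and cyclic, say $Z(H)=\gen{x^2}$ with $x\in H$. Take $a,b\in C_G(H)$. Then $a^2\equiv b^2\equiv[a,b]$ modulo $\gen{x^2}$, and after multiplying $a$ and $b$ by powers of $x$ we have $K\cong Q_8$. Now $G=H\times K$, and $H\cong G/K$ is $Q_8$ by Theorem \ref{ded}. But the diagonal of $Q_8\times Q_8$ is not normal, a contradiction.

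Finally, if $y\in\Phi(G')$ and $[x,y]\ne1$, then $G'\le\gen{x,y}$. So $y\in\Phi(\gen{x,y})$ and $\gen{x,y}$ is cyclic, which is absurd.
\end{proof}

\section{Metahamiltonian $p$-groups with derived group of exponent $p$}

In the lists of this section and the next, $A$ is an abelian $p$-group. In this section $k$ is admissible.

\begin{thm}\label{main1}
Let $G$ be a metahamiltonian $p$-group with $\exp(G')=p$. Then exactly one of the following holds.
\begin{enumerate}
\rr{A} $|G'|=p$.

\rr{B} $p$ is odd and $G=\gen{a,b}$, with $c=[a,b]$, $c^p=1$, $G_4=1$ and one of these sets of relations, where $m\ge1$:
\begin{enumerate}
\rr{B1} $[c,a]=a^p=b^{p^m}=1$, where $p^m>3$;
\rr{B2} $[c,a]=a^p=1$, $[c,b]=b^{p^m}$;
\rr{B3} $[c,a]=b^{p^m}=1$, $[c,b]=a^{\eta p}$, where $\eta=1$ or $\nu$;
\rr{B4} $[c,a]=1$, $[c,b]=a^{-3}=b^{-3}$, where $p=3$;
\rr{B5} $[c,a]=b^{\nu p}$, $[c,b]=a^p$, where $p\ge5$;
\rr{B6} $[c,a]=a^{-p}b^{-kp}$, $[c,b]=a^{-p}$, where $p\ge5$;
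\rr{B7} $[c,a]=b^{-3}$, $[c,b]=a^3$, where $p=3$;
\rr{B8} $[c,a]=b^{-3}$, $[c,b]=a^{-3}$, where $p=3$.
\end{enumerate}

\rr{C, D} $G=K\times A$ has class $2$, with $G'\cong C_p^2$ in {\rm(C)} and $G'\cong C_p^3$ in {\rm(D)}. In the first two types $p=2$ and $\exp(A)\le2$.
\begin{enumerate}
\rr{C1} $K=\gen{a_1,a_2,b}$, with $a_1^4=a_2^4=[a_1,a_2]=1$, $[a_1,b]=a_2^2$, $[a_2,b]=b^2=a_1^2$;
\rr{C2} $K=\gen{a_1,a_2,b,d}$, with the relations of {\rm(C1)} and $d^2=a_2^2$, $[a_1,d]=a_1^2$, $[a_2,d]=a_1^2a_2^2$, $[b,d]=1$.
\end{enumerate}
In the other types $K=\gen{a_1,a_2,a_3}$ is given by the table below. Here $m_1\ge m_2\ge m_3\ge1$, and the elements $w_i=a_i^{p^{m_i}}$ are central with $w_i^p=1$. Moreover, $\exp(A)\le p^{m_2}$ in {\rm(C3)--(C6)}, and $\exp(A)\le p^{m_3}$ in the remaining rows.
\end{enumerate}
\begin{center}\rm\small
\begin{tabular}{lccccl}
\hline
 & & $[a_1,a_2]$ & $[a_1,a_3]$ & $[a_2,a_3]$ & conditions\\
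\hline
(C3) & $w_3=1$ & $w_1$ & $w_2$ & $1$ & $p^{m_1}>2$\\
(C4) & $w_3=1$ & $1$ & $w_2$ & $w_1^\nu$ & $p>2$; $m_1\le m_2+1$\\
(C5) & $w_3=1$ & $1$ & $w_2$ & $w_1^kw_2^{-1}$ & $m_1=m_2$\\
(C6) & $w_3=1$ & $1$ & $w_2$ & $w_1$ & $m_1=m_2+1$\\
(C7) & $w_1=1$ & $w_3$ & $w_2$ & $1$ & $m_2=m_3+1$\\
(C8) & $w_1=1$ & $w_3$ & $w_2^\nu$ & $1$ & $p>2$; $m_2=m_3+1$ or $m_1>m_2=m_3$\\
(C9) & $w_1=1$ & $w_3$ & $w_2^kw_3^{-1}$ & $1$ & $m_1>m_2=m_3$\\
(C10) & $w_2=1$ & $w_3$ & $w_1$ & $1$ & $m_2=m_3+1$\\
\hline
(D1) & & $w_3$ & $w_2^\nu$ & $w_1$ & $p>2$; $m_1-1=m_2=m_3$\\
(D2) & & $w_3$ & $w_2^kw_3^{-1}$ & $w_1$ & $p>2$; $m_1-1=m_2=m_3$\\
(D3) & & $w_2w_3$ & $w_2$ & $w_1$ & $p=2$; $m_1-1=m_2=m_3$\\
(D4) & & $w_3$ & $w_2^\nu$ & $w_1$ & $p>2$; $m_1=m_2=m_3+1$\\
(D5) & & $w_3$ & $w_1w_2^k$ & $w_1$ & $p>2$; $m_1=m_2=m_3+1$\\
(D6) & & $w_3$ & $w_2$ & $w_1w_2$ & $p=2$; $m_1=m_2=m_3+1$\\
(D7) & & $w_3$ & $w_2w_3$ & $w_1w_2$ & $p=2$; $m_1=1$\\
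\hline
\end{tabular}
\end{center}
The groups in {\rm(B)--(D)} are pairwise non-isomorphic.
\end{thm}

These presentations have the expected orders. For odd $p$, the relations $c^p=1$ and $G_4=1$ alone define an infinite group with centre $\gen{a^p}\times\gen{b^p}\times\gen{[c,a]}\times\gen{[c,b]}$ of index $p^3$. The other relators of (B) lie in this centre. So the order is $p^{m+3}$ in (B1)--(B4), with $m=1$ in (B4), and $p^5$ in (B5)--(B8). In (C) and (D), $K$ is a central extension with elementary abelian kernel and abelian quotient, and there the powers and commutators of a basis can be prescribed freely. It will therefore suffice to find a basis satisfying the relations.

\begin{proof}[Proof of Theorem \ref{main1}]
If some two-generator subgroup $K$ has $|K'|>p$, then $K$ is as in Lemma \ref{two}(iii). So $G=K$ by Lemma \ref{rigid}, and Lemma \ref{B} gives (B). Otherwise each commutator generates a normal subgroup of order at most $p$. Then $G'$ is central and elementary abelian, and its rank is at most $3$ by (\ref{span}) below. Ranks $2$ and $3$ are settled in Lemmas \ref{C} and \ref{D}. The last assertion is Lemma \ref{iso1}.
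\end{proof}

\begin{lem}\label{B}
A metahamiltonian group $G$ as in Lemma {\rm\ref{two}(iii)} is of one of the Types {\rm(B1)--(B8)}.
\end{lem}
\begin{proof}
Let $G=\gen{a,b}$, $c=[a,b]$ and $Z=Z(G)$. Collection in class $3$ gives
\begin{equation}\label{collect}
(xy)^p=x^py^p\quad(p\ge5),\qquad (xy)^3=x^3y^3[x,y,x^{-1}y]\quad(p=3).
\end{equation}
Let $[c,x]\ne1$ and $z\in Z$. The minimal non-abelian group $N=\gen{cz,x}$ contains $c$, so $z\in Z(N)=\Phi(N)$ and $N=\gen{c,x}$. Hence
\begin{equation}\label{centre}
Z=\gen{x^p,[c,x]}\quad\text{whenever }[c,x]\ne1.
\end{equation}
We may assume that $[c,b]\ne1$. Then some $x=ab^i$ has $x^p\in G_3$. By (\ref{centre}), either $[c,x]=1$ or $Z=G_3$.

\step{Case 1: $|G_3|=p$.} In both events we can choose the generators so that $[c,a]=1$ and $a^p\in G_3$. Put $d=[c,b]$ and $\|b\|=p^m$, and write $a^p=d^j$, $b^{p^m}=d^l$ with $j,l\in\F_p$.

If $m>1$ and $l\ne0$, multiplying $a$ by a power of $b^{p^{m-1}}$ makes $j=0$. If $m=1$, replacing $b$ by $ba^i$ adds $ij$ to $l$ for $p\ge5$, and $i(j+1)$ for $p=3$. So we may assume that $jl=0$, unless $p^m=3$ and $j=-1$. For $p^m=3$ we can also avoid $j=l=0$. Finally, replacing $a,b$ by $a^\lambda,b^\mu$ turns $(j,l)$ into $(j\mu^{-2},l\lambda^{-1}\mu^{-1})$. This leaves $(0,0)$, $(0,1)$, $(\eta^{-1},0)$ and, for $p^m=3$, $(-1,-1)$. These are (B1)--(B4).

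\step{Case 2: $|G_3|=p^2$.} Now $x\mapsto[c,x]$ induces an isomorphism $G/\Phi(G)\to G_3$. So $Z=G_3$, and $x^p\notin\gen{[c,x]}$ for $x\notin\Phi(G)$ by (\ref{centre}).

For $p\ge5$, the rule $x^p\mapsto[c,x]$ thus defines a linear operator on $Z$ without eigenvalues. A change of generators of determinant $\lambda$ multiplies this operator by $\lambda$. Lemma \ref{matrix} gives (B5) or (B6).

Let $p=3$. For $x\notin\Phi(G)$ define $f(x)=\pm1\in\F_3$ by $x^3\equiv[x,y,y]^{f(x)}$ modulo $\gen{[c,x]}$, where $G=\gen{x,y}$. The choice of $y$ does not matter. Given any $a\notin\Phi(G)$, choose $b$ with $a^3\in[G',b]$. Then $G=\gen{a,b}$, and with $c=[a,b]$ we have
\[
a^3=[c,b]^{f(a)},\qquad b^3=[c,a]^{-f(b)}[c,b]^\tau
\]
for some $\tau$. By (\ref{collect}), $f(ab^{\pm1})=f(a)+f(b)-1\pm\tau$. So $f$ is not constantly $-1$, and we may take $f(a)=1$. Then $f(b)$ and $f(b)\pm\tau$ are all non-zero, whence $\tau=0$. If $f(b)=1$, we have (B7). If $f(b)=-1$, interchanging $a$ and $b$ gives (B8).
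\end{proof}

From here to Lemma \ref{D}, $G$ is metahamiltonian and $W=G'$ is central and elementary abelian. Thus $\Phi(G)\le Z(G)$. We write $W$ additively and put
\[
\pi x=x^{\|x\|}\in W,\qquad \sigma(xW)=x^p\quad\text{for }xW\in\Omega_1(G/W).
\]
Since $(xy)^q=x^qy^q[y,x]^{\binom q2}$, independent elements $x,y$ satisfy
\begin{equation}\label{pi}
\pi(xy)=\begin{cases}
\pi x&\text{if }\|x\|>\|y\|,\\
\pi x+\pi y&\text{if }\|x\|=\|y\|\ne2,\\
\pi x+\pi y+[x,y]&\text{if }\|x\|=\|y\|=2.
\end{cases}
\end{equation}
They also satisfy $\gen{x,y}\cap W=\gen{\pi x,\pi y,[x,y]}$. So Theorem \ref{contain} says:
\begin{equation}\label{span}
\text{if $x,y$ are independent and $[x,y]\ne0$, then $\pi x$, $\pi y$, $[x,y]$ span $W$.}
\end{equation}
For members $x,y$ of a basis with $\|x\|>\|y\|$, there are two substitutions which let us vary commutators and powers separately.
\begin{enumerate}
\rr{S1} Replacing $x$ by $xy^i$ does not change $\pi x$.
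\rr{S2} Replacing $y$ by $yx^{i\|x\|/\|y\|}$ changes no commutator, and adds $i\,\pi x$ to $\pi y$.
\end{enumerate}

\begin{lem}\label{split}
Let $\dim W\ge2$. Choose a basis in which $\pi$ vanishes on as many members as possible. Let these members generate $B$, let the others be $a_1,\dots,a_n$, and put $P=\gen{a_1,\dots,a_n}W$. Then $B$ is abelian, $G=P\rtimes B$ and $\Omega_1(P)=W$.
\end{lem}
\begin{proof}
The generators of $B$ commute by (\ref{span}), so $B\cap W=1$ and $G=P\rtimes B$. Suppose that $s\in P\setminus W$ has order $p$. Modulo $W$ write $s=\prod_{i\in I}a_i^{\lambda_i\|a_i\|/p}$ with $p\nmid\lambda_i$, and take $j\in I$ with $\|a_j\|$ least. Then $y=\prod_{i\in I}a_i^{\lambda_i\|a_i\|/\|a_j\|}$ can replace $a_j$, and $\pi y=s^p=0$. This contradicts the choice of basis.
\end{proof}

\begin{lem}\label{four}
Let $\dim W=2$ and $\exp(G/W)=2$. Then $G$ is of Type {\rm(C1)} or {\rm(C2)}, or $G=P\rtimes B$ with $W\le P\cong C_4^2$ and $B$ elementary abelian.
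\end{lem}
\begin{proof}
We work in the vector space $V=G/W$, where $\sigma(x+y)=\sigma x+\sigma y+[x,y]$. By (\ref{span}),
\begin{equation}\label{eight}
\text{if $[x,y]\ne0$, then $\sigma x$ and $\sigma y$ do not both lie in $\gen{[x,y]}$.}
\end{equation}
In particular the zeros of $\sigma$ commute, and form a subspace $V_0$.

Some $x$ has $[x,V]=W$: if $[y,V]$ and $[z,V]$ are distinct lines, take $x$ commuting with neither $y$ nor $z$. Let $e_i=[x,y_i]$, $i=1,2$, be a basis of $W$. Adding $x$ to $y_1$ or $y_2$ as needed, we get $[y_1,y_2]=0$. So $\sigma$ is linear on $U=\gen{y_1,y_2}$. Suppose that it is not injective there, say $\sigma y_1=0$. By (\ref{eight}), $\sigma x$ and $\sigma(x+y_2)$ lie outside $\gen{e_1}$, so $\sigma x\equiv\sigma y_2\equiv e_2$ modulo $e_1$. Adding $y_1$ to $y_2$ and then to $x$ as needed, we get $\sigma x=\sigma y_2=[x,y_2]$, contrary to (\ref{eight}). Hence $\sigma:U\to W$ is an isomorphism. If $V=U\oplus V_0$, we have the last alternative of the lemma. Assume that $V\ne U+V_0$.

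For $g\in V$ define an operator $M_g$ on $W$ by $M_g(\sigma y)=[y,g]$, $y\in U$. Let $g\notin U+V_0$. Then $\sigma(g+U)=\sigma g+(1+M_g)W$ does not contain $0$, so $M_g$ fixes a non-zero vector. By (\ref{eight}), $\sigma(g+U)$ contains no fixed vector of $M_g$. Hence {\it $M_g$ is a transvection which moves $\sigma g$}.

The three transvections of $\F_2^2$ form, with $0$, a vector space $\mathcal T$. As the vectors outside $U+V_0$ span $V$, all $M_g$ lie in $\mathcal T$. For $z\in V_0$, (\ref{eight}) shows that $M_z$ fixes no non-zero vector, so $M_z=0$. We may therefore use $\gen{y_1+z,y_2}$ in place of $U$. This changes $M_g$ by a member of $\mathcal T$ with image $\gen{[z,g]}$, and so $[z,g]=0$. Thus $V_0$ is central, and gives a direct factor $A$. Also $V/(U+V_0)$ embeds in $\mathcal T$.

Take $b\notin U+V_0$, put $u=\sigma b$ and $v=M_bu$, and take $a_1,a_2\in U$ with $\sigma a_1=u$, $\sigma a_2=v$. The relations of (C1) hold. If $V/(U+V_0)$ has dimension $2$, take also $d$ such that $M_d$ is the transvection fixing $u$, and add a vector of $U$ to make $[b,d]=0$. Then $M_{b+d}$ fixes $v$. So $\sigma d\ne0,u$ and $u+\sigma d\ne v$. Hence $\sigma d=v$, which is (C2).
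\end{proof}

\begin{lem}\label{C}
If $\dim W=2$, then $G$ is of one of the Types {\rm(C1)--(C10)}.
\end{lem}
\begin{proof}
Assume that $G$ is not of Type (C1) or (C2).

\step{Step 1: If $x,y,z$ are independent, $\|x\|=\|y\|<\|z\|$ and $\pi z=0$, then $[x,y]=0$.}

Suppose that $c=[x,y]\ne0$. For $t=x^iy^j$ with $0\le i,j<p$, the vector $\pi t-[t,z]$ is linear in $(i,j)$ modulo $c$. So it lies in $\gen c$ for some $(i,j)\ne(0,0)$. As $z'$ runs through $z\gen{x,y}$, we have $\pi z'=0$, while $[t,z']$ runs through $\pi t+\gen c$. Choose $[t,z']=\pi t$ if $\pi t\ne0$, and $[t,z']=c$ otherwise. This contradicts (\ref{span}).

\step{Step 2: There is a basis consisting of $a$, $b$ and generators of an abelian group $B$ with $B\cap W=1$, such that $u=\pi a$ and $v=\pi b$ span $W$, and $[a,b]=0$ if $\|a\|=\|b\|=2$.}

By Lemma \ref{four} we may assume that $\exp(G/W)>2$. Take the basis of Lemma \ref{split}. The elements $s_i=a_i^{\|a_i\|/p}$ give a basis of $S=\Omega_1(P/W)$, and $\sigma s_i=\pi a_i$. Moreover, $\sigma$ has no non-trivial zero on $S$. If $\sigma$ is linear on $S$, the $\pi a_i$ are therefore linearly independent.

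If it is not linear, then $p=2$, and $[a_i,a_j]\ne0$ for some $a_i,a_j$ with $\|a_i\|=\|a_j\|=2$. By Step 1, no member $z$ of the basis with $\|z\|>2$ lies in $B$. So we may assume that $\|a_1\|>2$, and $s_1$ is central. Each such commutator $[a_i,a_j]$ equals $\pi a_1$, since otherwise (S2) would bring $\pi a_i$ and $\pi a_j$ into $\gen{[a_i,a_j]}$. Thus $\sigma$ is linear modulo $\pi a_1$. Its kernel modulo $\pi a_1$ is $\gen{s_1}$, because $\sigma(ss_1)=\sigma s+\pi a_1$. Again the $\pi a_i$ are linearly independent.

So $1\le n\le2$. If $n=1$, then $W=[a_1,B]$ contains $\pi a_1$, contrary to (\ref{span}). Hence $n=2$. The condition on $[a,b]$ follows from Step 1.

\medskip
Write $\|a\|=p^\alpha\ge\|b\|=p^\beta$ and $c=[a,b]$. Let $X$ be the set of all $a^ib^j$ with $i,j$ not both divisible by $p$. For $x\in X$, (\ref{pi}) and (\ref{span}) give
\begin{equation}\label{avoid}
\pi x\ne0,\qquad [x,B]\cap\gen{\pi x}=0.
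\end{equation}
Each line of $W$ is spanned by some such $\pi x$, namely by $u$ or by $\pi(a^{ip^{\alpha-\beta}}b)=iu+v$.

\step{Step 3: $G=\gen{a,b,g}\times A$, where $B=\gen g\times A$ and $\exp(A)\le p^\beta$.}

By (\ref{avoid}), $\dim[x,B]\le1$ for $x\in X$. Suppose that $|B:B\cap Z(G)|>p$. Then $B$ has non-central elements $g,h$ with $[b,g]=[a,h]=0$. Both $[a,g]$ and $[b,h]$ lie in $[ab,B]$, so they span the same line. This line lies in $[x,B]$ for all $x\in X$, contrary to (\ref{avoid}). As $W\ne\gen c$, the index is exactly $p$. Take a non-central member $g$ of least order in the basis of $B$, and make the other members central by multiplying them by powers of $g$. They then generate $A$.

If $z\in A$ and $o(z)>p^\beta$, then $\pi(bz)=0$. By (\ref{span}), $B^*=\gen{bz,g}$ is abelian, and so it meets $W$ trivially. Then $W=[a,B^*]$ contains $\pi a$, contrary to (\ref{span}).

\step{Step 4: The group $\gen{a,b,g}$.}

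Let $o(g)=p^\gamma$, and define an operator $M\ne0$ on $W$ by $Mu=[a,g]$, $Mv=[b,g]$. If $\alpha=\beta$, then (\ref{avoid}) says that $M$ has no non-zero eigenvalue. If $\alpha>\beta$, then (\ref{avoid}) with $x=a^{ip^{\alpha-\beta}}b$ gives $Mv\in\gen u$, and then with $x=a$ and $x=ab$ it gives $Mu\notin\gen u$.

\step{Case 1: $M$ is singular.} If $\alpha=\beta$, then $M$ is nilpotent. If $\alpha>\beta$, then $Mv=0$. By a linear change of $a,b$ in the first event, and by (S2) and a power of $b$ in the second, we get $[a,g]=v$ and $[b,g]=0$. Now $c\notin\gen v$, so $p^\alpha>2$, and $[a,bg^j]$ spans $\gen u$ for some $j$. By (\ref{span}), $\pi(bg^j)\ne0$, that is, $o(g^j)\le p^\beta$. The same holds for $j+p$. So $\gamma\le\beta+1$, and then $\gamma\le\alpha$ by Step 1. Replacing $b$ by $bg^j$, and then raising $b$ and $g$ to a common power, we get $c=u$. If $\gamma\le\beta$, the triple $(a,b,g)$ gives (C3). Otherwise $(a,g,b)$ gives (C10).

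\step{Case 2: $M$ is invertible and $\alpha=\beta$.} If $c\ne0$, then $p^\alpha>2$, and $\gamma\le\alpha$ by Step 1. Replacing $a,b$ by suitable $ag^i,bg^j$ then makes $c=0$ and keeps $u,v$. Now apply Lemma \ref{matrix}, scaling $M$ by taking a power of $g$. If $\gamma\le\beta$, the triple $(a,b,g)$ gives (C4) or (C5). Otherwise $(g^{-1},a,b)$ gives (C8) or (C9).

\step{Case 3: $M$ is invertible and $\alpha>\beta$.} Here $\alpha=\beta+1$, since otherwise $x=a^pb$ has $\pi x=u$ and violates (\ref{avoid}).

If $c\notin\gen u$, then $[a,bg^j]\in\gen u$ for some $j$ prime to $p$, and one of $[a,bg^j]$, $[ab,bg^j]$ spans $\gen u$. If $\gamma>\beta$, then $\pi(bg^j)=0$, contrary to (\ref{span}). So $\gamma\le\beta$, and $bg^j$ can replace $b$; this changes $v$ at most by a multiple of $u$. Thus we may assume that $c\in\gen u$. If $c\ne0$, then (\ref{span}) for $a,bg^p$ gives $\gamma\le\alpha$, and replacing $a$ by some $ag^i$ makes $c=0$.

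By (S2) and a power of $b$ we now get $[a,g]=v$ and $[b,g]=\eta u$. Replacing $b,g$ by their $\lambda$th powers multiplies $\eta$ by $\lambda^2$, so we may take $\eta=1$ or $\nu$. If $\gamma\le\beta$, the triple $(a,b,g)$ gives (C6) or (C4). Otherwise $(g^{-1},a,b)$ gives (C7) or (C8).
\end{proof}

\begin{lem}\label{D}
If $\dim W=3$, then $G$ is of one of the Types {\rm(D1)--(D7)}.
\end{lem}
\begin{proof}
Take the basis of Lemma \ref{split}. By (\ref{span}), $B$ is central, so $G=P\times B$. Elements $x,y\in P$ with $x^p=y^p$ commute, since otherwise $W\le Z(\gen{x,y})=\gen{x^p,[x,y]}$. Hence $xy^{-1}\in\Omega_1(P)=W$. So $\sigma$ is injective on $\Omega_1(P/W)$, and $n\le3$. As $P'=W$, we have $n=3$, and the three commutators $[a_i,a_j]$ with $i<j$ form a basis of $W$.

Let $\|a_i\|=p^{m_i}$ with $m_1\ge m_2\ge m_3$, and put $w_i=\pi a_i$. For $z\in B$ we have $\pi(a_3z)\ne0$ by (\ref{span}). So $\exp(B)\le p^{m_3}$.

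\step{Case 1: $m_1>m_2$.} By (S2) and (\ref{span}), the vectors $w_2+iw_1$, $w_3+jw_1$, $[a_2,a_3]$ form a basis for all $i,j$. Hence $\gen{w_1}=\gen{[a_2,a_3]}$. If $m_1>m_3+1$, the pair $a_2,a_3a_1^p$ violates (\ref{span}). So $m_1-1=m_2=m_3$. By (\ref{span}) for $a_1,a_2^ia_3^j$, the operator $w_2\mapsto[a_1,a_2]$, $w_3\mapsto[a_1,a_3]$ on $W/\gen{w_1}$ has no eigenvalue.

By Lemma \ref{matrix}, a power of $a_1$ and a linear change of $a_2,a_3$ give the relations of (D1), (D2) or (D3) modulo $w_1$. We choose the determinant so that $[a_2,a_3]=w_1$. Finally, (S2) moves $w_2$ and $w_3$ into the complement $[a_1,P]$ of $\gen{w_1}$, and then the relations hold exactly.

\step{Case 2: $m_1=m_2>m_3$.} Put $W_0=\gen{w_1,w_2}$. By (S1) and (\ref{span}), $W_0$ is a plane which contains none of the vectors $[a_1a_3^i,a_2a_3^j]$. Hence $[P,a_3]=W_0$, and $w_3\notin W_0$ by (\ref{span}). If $m_2>m_3+1$, the pair $a_1,a_3a_2^p$ violates (\ref{span}). So $m_2=m_3+1$. By (\ref{span}) for $a_1^ia_2^j,a_3$, the operator $w_1\mapsto[a_1,a_3]$, $w_2\mapsto[a_2,a_3]$ on $W_0$ has no eigenvalue.

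By Lemma \ref{matrix}, a power of $a_3$ and a linear change of $a_1,a_2$ bring this operator to the form it has in (D4), (D5) or (D6). We choose the determinant so that $[a_1,a_2]\equiv w_3$ modulo $W_0$, and (S2) turns this into an equality.

\step{Case 3: $m_1=m_3$.} Put $V=P/\Phi(P)$. Linearly independent vectors of $V$ lift to independent elements which do not commute. If $p^{m_1}>2$, then $\pi$ induces a linear map on $V$, and $\det(\pi x,\pi y,[x,y])$ is a quadratic form in $x\wedge y\in\Lambda^2V$. A ternary quadratic form over $\F_p$ has a non-trivial zero, and each element of $\Lambda^2V$ is of the form $x\wedge y$. This contradicts (\ref{span}).

So $p^{m_1}=2$, and $\sigma:V\to W$ is bijective. As $w_1,w_2,[a_1,a_2]$ form a basis of $W$, we may choose $a_3$ with $w_3=[a_1,a_2]$. The squares of $a_1a_3$, $a_2a_3$, $a_1a_2a_3$ are then a permutation of the three unused vectors $w_1+w_3$, $w_2+w_3$, $w_1+w_2$. This permutation has no fixed point, since $a_3$ commutes with none of $a_1$, $a_2$, $a_1a_2$. The two such permutations are exchanged by interchanging $a_1$ and $a_2$, and one of them is (D7).
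\end{proof}

\begin{lem}\label{iso1}
Different types or parameters in {\rm(B)--(D)} give non-isomorphic groups.
\end{lem}
\begin{proof}
In (B1)--(B4), where $|G_3|=p$, the order gives $m$. Put $U=C_G(G')$. The set $U\setminus\Phi(G)$ has elements of order $p$ only in (B1) and (B2), and these groups have exponents $p^m$ and $p^{m+1}$. There are elements of order $p^m$ outside $U$ in (B3), but not in (B4). In (B3), if $x\in U\setminus\Phi(G)$, $x^p\in G_3$ and $y\notin U$, then $[x,y,y]=x^{p\eta\mu^2}$ for some $\mu\ne0$; this determines $\eta$. In (B5) and (B6) the operator of Lemma \ref{B} is determined up to a scalar, and Lemma \ref{matrix} applies. The function $f$ is constant in (B7), but not in (B8).

In (C) and (D) we have $Z(K)\le\Phi(K)$, so $K$ has no non-trivial abelian direct factor. By the Krull--Schmidt theorem, $G$ determines $K$ and $A$. Within (C), the condition $\Omega_1(K)=W$ singles out (C1) and (C2), whose orders differ.

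For (C3)--(C10) we use the notation of Lemma \ref{C}. The groups $W\cap\mho_i(K)$ give $\alpha$ and $\beta$, and then $|K|$ gives $\gamma$. The unique abelian maximal subgroup $U$ has type $(p^\alpha,p^{\beta+1},p^\gamma)$ with $\gamma\le\alpha$ in Case 1, and type $(p^{\alpha+1},p^{\beta+1},p^{\gamma-1})$ otherwise. So the case is determined. In Cases 2 and 3 let $h\notin U$, and let $x\in U$ with $0\ne x^{p^\alpha}\in W$. In Case 2 the map $x^{p^\alpha}\mapsto[x,h]$ is a multiple of $M$. In Case 3 each $y\in U$ with $y^{p^\beta}=[x,h]$ has $[y,h]=\eta\lambda^2x^{p^\alpha}$ for some $\lambda\ne0$. This determines the last parameter.

In (D), $K/W$ gives the $m_i$. Put $T=\{y\in K\mid y^{p^{m_3}}\in W\}$. Up to a scalar, the operator in Case 1 of Lemma \ref{D} is $y^{p^{m_3}}\mapsto[x,y]$ on $W/T'$, for any $x\notin T$. That in Case 2 is $x^{p^{m_1}}\mapsto[x,y]$ on $\mho_{m_1}(K)$, for any $y\in T\setminus Z(K)$. So Lemma \ref{matrix} applies again.
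\end{proof}

\section{Metahamiltonian $p$-groups with derived group of exponent $>p$}

\begin{thm}\label{main2}
Let $G$ be a metahamiltonian $p$-group with $\exp(G')>p$. Then $G$ appears in the list below, where all parameters are non-negative integers. The listed groups are pairwise non-isomorphic.
\begin{enumerate}
\rr{E} $G=\gen{a,b}$ is metacyclic. In {\rm(E2)--(E4)}, $p=2$ and $m\ge1$.
\begin{enumerate}
\rr{E1} The group {\rm(\ref{NX})}, where $p^r\ge\pp$, $u\le r$ and $2\le s+u\le r+1$;
\rr{E2} $a^8=b^{2^m}=1$, $a^b=a^{-1}$;
\rr{E3} $a^8=1$, $b^{2^m}=a^4$, $a^b=a^{-1}$;
\rr{E4} $a^8=b^{2^m}=1$, $a^b=a^3$.
\end{enumerate}

\rr{F} $d(G)>2$ and $G'$ is cyclic. In {\rm(F1)--(F4)}, $G=K\times A$ with $K=\gen{a,b}$ and $A\ne1$.
\begin{enumerate}
\rr{F1} $a^{p^{r+s+u}}=b^{p^{r+s}}=1$, $a^b=a^{1+p^r}$, where $2\le s+u\le r$ and $\exp(A)\le p^{r+1-s-u}$;
\rr{F2} $a^{p^{r+t+u}}=b^{p^r}=1$, $a^b=a^{1+p^{r+t}}$, where $t\ge1$, $2\le u\le r$ and $\exp(A)\le p^{r+t+1-u}$;
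\rr{F3} $a^{p^{r+s}}=b^{p^{r+s+t}}=1$, $a^b=a^{1+p^r}$, where $t\ge1$, $2\le s\le r$ and $\exp(A)\le p^{r+1-s}$;
\rr{F4} $K$ is the group {\rm(\ref{NX})}, where $stu\ne0$, $s+u\le r$ and $\exp(A)\le p^{r+1-s-u}$;
\rr{F5} $G=\bigl(\gen a\rtimes(\gen{b_0}\times\dots\times\gen{b_f})\bigr)\times A$ with $f\ge1$, $o(a)=p^{r+t+u}$, $o(b_i)=p^{r_i}$ and $[a,b_i]=a^{p^{r+t_i}}$. Here $r_0=r$, $t_0=t$, $u\ge2$, $t_1\ge u-1$, $\exp(A)\le p^{r+t+1-u}$ and
\[
t_0<t_1<\dots<t_f<t+u\le r_f+t_f<\dots<r_1+t_1<r_0+t_0.
\]
\end{enumerate}

\rr{G} $G'$ is not cyclic, and $G=K\times A$, where $m_1\ge m_2\ge m_3\ge1$ and $K=\gen{a_1,a_2,a_3}$ has the relations
\begin{gather*}
a_1^{p^{m_1+1+k}}=a_2^{p^{m_2+1}}=a_3^{p^{m_3}}=1,\\
[a_1,a_2]=a_1^{p^{m_1}},\qquad[a_1,a_3]=a_2^{p^{m_2}},\qquad[a_2,a_3]=1.
\end{gather*}
\begin{enumerate}
\rr{G1} $p>2$, $k=m_2<m_1$, $m_3=1$ and $A=1$;
\rr{G2} $1\le k\le\min\{m_1-m_3,\,m_2-m_3+1,\,m_2-1\}$ and $\exp(A)\le p^{m_2-k}$.
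\end{enumerate}
\end{enumerate}
\end{thm}

Again the presentations have the expected orders. This is clear in (E) and (F). In (G), $K$ is the split extension of $\gen{a_1}\rtimes\gen{a_2}$ by $\gen{a_3}$, which induces an automorphism of order $p$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $d(G)=2$. Case (i) of Lemma \ref{two} is (E1). In case (ii), put $2^m=|G:\gen a|$. Then $b^{2^m}\in\gen{a^4}$, so we have (E2), (E3) or (E4), unless $a^b=a^3$ and $b^{2^m}=a^4$. In that event the generators $a,ba$ give (E4) if $m=1$, and $ab^{2^{m-1}},b$ give (E3) if $m>1$. For $d(G)>2$ we use Lemmas \ref{F} and \ref{G}. Lemma \ref{iso2} shows that there are no repetitions.
\end{proof}

From here to Lemma \ref{G}, $G$ is metahamiltonian, $\exp(G')>p$ and $d(G)>2$. By Theorem \ref{main1}, $\bar G=G/\Phi(G')$ has class $2$. Put $W=\bar G'$, and write $\pi x$ for $\pi\bar x$. The rule (\ref{pi}) holds in $\bar G$. By Lemma \ref{rigid}, if $[x,y]^p\ne1$, then $\gen{x,y}$ is as in Lemma \ref{two}(i).

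\begin{lem}\label{test}
Let $x,y$ be independent. If $[x,y]^p\ne1$ or $1\ne[x,y]\in\Phi(G')$, then $\pi x$ and $\pi y$ span $W$.
\end{lem}
\begin{proof}
By Theorem \ref{contain}, $\pi x$, $\pi y$ and $[\bar x,\bar y]$ span $W$. In the second case the last vector is zero. In the first it is a $\pp$th power in $\gen{\bar x,\bar y}$, and so lies in $\gen{\bar x}\gen{\bar y}\cap W=\gen{\pi x,\pi y}$.
\end{proof}

\begin{lem}\label{F}
If $G'$ is cyclic, then $G$ is of one of the Types {\rm(F1)--(F5)}.
\end{lem}
\begin{proof}
Lemma \ref{test} now covers every non-trivial commutator. Thus
\begin{equation}\label{zero}
\text{independent elements $x,y$ with $\pi x=\pi y=0$ commute.}
\end{equation}
Take a basis with $\|a_1\|\ge\|a_2\|\ge\cdots$. Multiplying $a_1$ and then $a_2$ by a later member if necessary, we get $[\bar a_1,\bar a_2]\ne0$. So $K=\gen{a_1,a_2}$ has $K'=G'$, and we replace $a_1,a_2$ by generators $a,b$ as in (\ref{NX}). Then $G'=\gen{a^{p^r}}$, and $\|a_i\|\le\|a\|=p^r$ for $i\ge3$. By Lemma \ref{power} we can multiply these $a_i$ by powers of $a$ so that $o(a_i)=\|a_i\|$. By (\ref{zero}) they generate an abelian complement $B\ne1$ to $K$.

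\step{Case 1: $s\ge1$.} Here $\pi b=\pi(ba)=0$, so $G=K\times B$ by (\ref{zero}). For $z\in B$, the element $a^{p^{s+u-1}}z$ does not commute with $b$. So $\pi$ does not vanish on it, and $o(z)\le p^{r+1-s-u}$ by (\ref{pi}). In particular $s+u\le r$. If $t\ge1$, we have (F3) or (F4). If $t=0$, we change $b$ by Lemma \ref{power} so that $b^{p^{r+s}}=1$, and obtain (F1).

\step{Case 2: $s=0$.} Now $G'=\gen{b^{p^m}}$ with $m=r+t$. By Lemma \ref{power}, some $y=ab^j$ has order $p^r$, and $y$ centralizes $B$ by (\ref{zero}). Renaming $b$ as $a$, we have
\[
G=\gen a\rtimes E,\qquad o(a)=p^{m+u},\qquad G'=\gen{a^{p^m}},
\]
where $E=\gen y\times B$ has exponent at most $p^m$. The action on $\gen a$ is a homomorphism $\theta$ from $E$ onto a cyclic group of order $p^u$.

Choose a basis of $E$ with as many members as possible in $\ker\theta$, and let these generate $A$. Let the others be $b_0,\dots,b_f$, with $o(b_i)=p^{r_i}$, $o(\theta b_i)=p^{u_i}$ and $u=u_0\ge\dots\ge u_f$. If $i\ne j$, $u_i\ge u_j$ and $r_i-u_i\le r_j-u_j$, then multiplying $b_j$ by a power of $b_i^{p^{u_i-u_j}}$ would move it into $\ker\theta$. Hence
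\[
u_0>\dots>u_f>0,\qquad r_0-u_0>\dots>r_f-u_f\ge0.
\]
Now set $r=r_0$, $t=m-r$ and $t_i=t+u-u_i$. These inequalities become the chain in (F5). Passing to powers of the $b_i$, we have $[a,b_i]=a^{p^{r+t_i}}$.

If $z\in E$ is independent of $b_i$, then (\ref{zero}) for the non-commuting pair $a^{p^{u_i-1}}z$, $b_i$ gives $o(z)\le p^{m+1-u_i}$. For $i=0$ this is the bound on $\exp(A)$. For $i=1$ and $z=b_0$ it is $t_1\ge u-1$. So $f\ge1$ gives (F5). If $f=0$, we have (F2) for $t\ge1$, and (F1) with $s=0$ for $t=0$.
\end{proof}

\begin{lem}\label{G}
If $G'$ is not cyclic, then $G$ is of Type {\rm(G1)} or {\rm(G2)}.
\end{lem}
\begin{proof}
We have $G_3\le\Phi(G')\le Z(G)$ by Theorem \ref{contain}, so $G'$ is abelian. The image $W_0$ of $\Omega_1(G')$ is therefore a proper subspace of $W$. Take $[\bar x,\bar y]\notin W_0$. Then $\gen{x,y}$ is as in Lemma \ref{two}(i) and contains $G'$. Hence $\dim W=2$ and $\exp(\bar G)>\pp$, so $\bar G$ is of one of the Types (C3)--(C10).

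Let $a,b,g,z_1,z_2,\dots$ lift the basis found in Lemma \ref{C}, and keep the notation $\alpha,\beta,\gamma$. By Lemma \ref{test}, independent $x,y$ with $\pi y=0$ satisfy $[x,y]^p=1$, and they commute if their images do. So $W_0$ contains the images of $[a,g]$ and $[b,g]$, and in Type (C10) also that of $[a,bg]$. These span $W$ except in Type (C3). Hence $\bar G$ is of Type (C3).

Now $G'=\gen{a^{p^\alpha},[a,g]}$ and $[a,g]^p=1$. So $\Phi(G')=\gen{a^{p^{\alpha+1}}}$, of order $p^k$ say, where $k\ge1$. Replacing $b$ by $b^\lambda$ with a suitable $\lambda\equiv1\pmod p$, we get $[a,b]=a^{p^\alpha}$. The elements $g$ and $z_i$ commute with $a^p$. Multiplying them by powers of $a^p$, we get $o(g)=\|g\|$ and $o(z_i)=\|z_i\|$. By Lemma \ref{power} we can likewise multiply $b$ by a power of $a^p$ to get $b^{p^\beta}=[a,g]$. These changes preserve the relations of $\bar G$. So $[b,g]=1$, and the $z_i$ generate a central direct factor $A$. We have the relations of (G), with $(m_1,m_2,m_3)=(\alpha,\beta,\gamma)$.

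The group $Y=\gen{g^p}\times A$ is central, again by Lemma \ref{test}. For $y\in Y$, the commutators $[a,b^{p^k}y]$ and $[a^{p^k}g,b]$ are non-trivial elements of $\Phi(G')$. So $\pi(b^{p^k}y)\ne0$ and $\pi(a^{p^k}g)\ne0$. By (\ref{pi}) this means that
\[
k\le\beta,\qquad\exp(Y)\le p^{\beta-k},\qquad\gamma\le\alpha-k.
\]
If $k<\beta$, this is (G2). If $k=\beta$, then $A=1$, $\gamma=1$ and $\alpha>\beta$. Moreover, the element $[a,g]=b^{p^k}$ of order $p$ does not commute with $a$. So $\gen{a,g}$ is as in Lemma \ref{two}(iii), and $p$ is odd. This is (G1).
\end{proof}

\begin{lem}\label{iso2}
Different types or parameters in {\rm(E)--(G)} give non-isomorphic groups.
\end{lem}
\begin{proof}
In the group (\ref{NX}), $K/K'$ has type $(p^{r+s+t},p^r)$, $|K'|=p^{s+u}$ and $\exp(K)=p^{r+s+t+u}$. These determine $r,s,t,u$. Unlike (E1), the groups (E2)--(E4) have a quotient $D_8$, and their order gives $m$. Among them, only in (E2) do the squares of the elements outside $C_G(G')$ generate a group of order $2^{m-1}$. Only in (E3) does none of these elements have order $2^m$.

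In (F1)--(F4) and (G), the Krull--Schmidt theorem determines $K$ and $A$. In (G), $K/K'$ and $|K'|$ give the $m_i$ and $k$. In (F1)--(F4), the changes of generators in Lemma \ref{F} show that $K$ is the group (\ref{NX}) with parameters $(r,s,0,u)$, $(r,0,t,u)$, $(r,s,t,0)$ and $(r,s,t,u)$ respectively. These four ranges are disjoint.

It remains to consider (F5). Put $p^m=\exp(G/G')$. The groups of Case 2 in Lemma \ref{F} have $G'\le\mho_m(G)$, and those of Case 1 do not. In Case 2, for $i\le m$, Lemma \ref{power} gives $\Omega_i(G)=\Omega_i(E)\Omega_i(\gen a)$, and the second factor is central. Hence $|[\Omega_i(G),G]|$ is the largest $p^{u_j}$ with $r_j\le i$, or $1$ if there is none. This determines $f$ and the pairs $(r_j,u_j)$, and then $G/G'$ determines $A$.
\end{proof}

The two sections together prove the theorem of Fang and An.

\medskip
\noindent{\bf Main Theorem.} {\it Every finite metahamiltonian $p$-group $G$ occurs in the list of Theorem {\rm\ref{main1}} or in that of Theorem {\rm\ref{main2}}, according as $\exp(G')=p$ or $\exp(G')>p$.}

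\begin{thebibliography}{99}

\bibitem{ALQZ} L. An, L. Li, H. Qu and Q. Zhang, Finite $p$-groups with a minimal non-abelian subgroup of index $p$ (II), {\it Sci. China Math.} 57 (2014), 737--753.

\bibitem{AP} L. An and J. Peng, Finite $p$-groups in which any two noncommutative elements generate an inner abelian group of order $p^4$, {\it Algebra Colloq.} 20 (2013), 215--226.

\bibitem{AZ} L. An and Q. Zhang, Finite metahamiltonian $p$-groups, {\it J. Algebra} 442 (2015), 23--35; arXiv:1410.5989.

\bibitem{Bla} N. Blackburn, On prime-power groups with two generators, {\it Proc. Cambridge Philos. Soc.} 54 (1958), 327--337.

\bibitem{BFT} M. Brescia, M. Ferrara and M. Trombetti, The structure of metahamiltonian groups, {\it Japan. J. Math.} 18 (2023), 1--65.

\bibitem{Ded} R. Dedekind, \"Uber Gruppen, deren s\"amtliche Teiler Normalteiler sind, {\it Math. Ann.} 48 (1897), 548--561.

\bibitem{FA} X. Fang and L. An, The classification of finite metahamiltonian $p$-groups, arXiv:1310.5509; journal version: A classification of finite metahamiltonian $p$-groups, {\it Commun. Math. Stat.} 9 (2021), 239--260.

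\bibitem{Hup} B. Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KS} N. F. Kuzennyi and N. N. Semko, {\it Metahamiltonian Groups and Their Generalizations}, Institute of Mathematics, Kiev, 1996.

\bibitem{NX} M. F. Newman and M. Xu, Metacyclic groups of prime-power order, {\it Adv. in Math. (Beijing)} 17 (1988), 106--107.

\bibitem{QXA} H. Qu, M. Xu and L. An, Finite $p$-groups with a minimal non-abelian subgroup of index $p$ (III), {\it Sci. China Math.} 58 (2015), 763--780; arXiv:1310.5496.

\bibitem{RS} G. M. Romalis and N. F. Sesekin, Metahamiltonian groups, {\it Ural. Gos. Univ. Mat. Zap.} 5 (1966), 101--106.

\bibitem{ZSAX} Q. Zhang, X. Sun, L. An and M. Xu, Finite $p$-groups all of whose subgroups of index $p^2$ are abelian, {\it Algebra Colloq.} 15 (2008), 167--180.

\end{thebibliography}
\end{document}
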